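\documentclass[10pt]{amsart}

\usepackage{amssymb,latexsym,palatino}
\usepackage{hyperref}
\usepackage[margin=1in,letterpaper,portrait]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\complex}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\cell}{\mathbf c}
\newcommand{\fcell}{\mathbf f}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}

\title{Transitivity and connectedness for left cells in affine Weyl groups of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each finite parabolic subgroup of an affine Weyl group gives, through its own left cells, a set of moves that preserve the Kazhdan-Lusztig left cells of the whole group. We prove that in types $\tilde B_n$, $\tilde C_n$ and $\tilde D_n$ these moves are transitive on a left cell if and only if the corresponding nilpotent element has solvable connected centralizer. As an application, Lusztig's conjecture that left cells are connected holds for all such cells, and in particular for every finite left cell in these types. The proof compares the symbols of finite cells with the eigenvalues of translations on modules for the affine Hecke algebra.
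\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple algebraic group over $\complex$ with Weyl group $W_0$. Let $W_a$ be the semidirect product of $W_0$ with the root lattice, and let $S_a$ be its set of simple reflections. Kazhdan and Lusztig \cite{kl} partitioned $W_a$ into left, right and two-sided cells. Lusztig \cite{cells} attached to each two-sided cell $\cell$ the orbit of a nilpotent element $e$ in the Lie algebra of $G$. He showed that this is a bijection, that $a(\cell)$ is the dimension of the Springer fiber of $e$, and that $\cell$ is finite exactly when $e$ is distinguished.

A subset of $W_a$ is {\it left-connected} if any two of its elements are joined inside it by steps $x \mapsto sx$ with $s \in S_a$. In 1983 Lusztig conjectured that every left cell is left-connected \cite{katata}. Shi proved this in type $\tilde A_n$ \cite{shi:book}. In other types it is known for particular cells: those in rank two \cite{cells}, those in the lowest two-sided cell \cite{shi:lowest}, those containing a fully commutative element \cite{shi:fc}, and some of small $a$-value (see, for example, \cite{shi-zhang}). Xi \cite{xi} showed that a left cell always has finitely many left-connected components.

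For finite Weyl groups the usual route to connectedness is a transitivity theorem. Knuth moves are transitive on each left cell of a symmetric group \cite{kl}, and Garfinkle \cite{garfinkle} proved the analogous result in type $B$. In the affine case transitivity can fail. Chmutov, Lewis and Pylyavskyy \cite{clp} determined the Knuth classes in type $\tilde A_n$, and most left cells contain many of them. Dos Santos and Parkinson \cite{dsp} found that in $\tilde A_2$ the closely related action of the cactus group is transitive on some left cells and not on others.

Here we allow every move that comes from a finite parabolic subgroup (Definition \ref{move}). Theorem \ref{thmA} decides, for every left cell in types $\tilde B_n$, $\tilde C_n$ and $\tilde D_n$, whether these moves are transitive: they are if and only if the connected centralizer of $e$ is solvable. Lusztig's conjecture follows for these cells, which include all the finite ones (Corollary \ref{connected}). We do not settle the conjecture for the other cells, nor in the exceptional types.

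As in Shi's work in type $\tilde A_n$, the first step is to move an element until its component in a finite parabolic subgroup has the same $a$-value as the element itself. Shi did this with affine permutations. We show instead that otherwise a translation would have an eigenvalue that the Kazhdan-Lusztig classification \cite{kl:dl} forbids. The bookkeeping uses sums of symbols, as in \cite{lusztig:special}. Section \ref{applications} contains the applications, and Section \ref{combinatorics} contains a fact about finite Weyl groups that one of them needs.

\section{Parabolic moves}

Let $I$ be a proper subset of $S_a$ and $W_I$ the finite group it generates. Each $x \in W_a$ factors uniquely as $x = x_I y$ with $x_I \in W_I$ and $y$ of minimal length in $W_I x$. We call $x_I$ the {\it $I$-component} of $x$. If $u$ and $x_I$ lie in the same left cell of $W_I$, then $uy$ and $x$ lie in the same left cell of $W_a$ \cite[9.11]{lusztig:book}.

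\begin{defn}\label{move}
In this situation $x$ and $uy$ are related by an {\it $I$-move}, or a {\it parabolic move}. We write $\approx$ for the equivalence relation generated by all parabolic moves and refer to its equivalence classes as {\it classes}.
\end{defn}

When $I$ has type $A_2$, the $I$-moves are the star operations of \cite{kl}.

\begin{thm}\label{thmA}
Let $W_a$ have type $\tilde B_n$, $\tilde C_n$ or $\tilde D_n$, and let $\Gamma$ be a left cell in the two-sided cell attached to $e$. Then $\Gamma$ is a single class if and only if the identity component of the centralizer of $e$ in $G$ is solvable.
\end{thm}

Let $\lambda = (\lambda_1 \geq \dots \geq \lambda_m > 0)$ be the Jordan type of $e$. The condition in the theorem says that no part of $\lambda$ occurs more than twice, and that the parts are all odd if $G$ is orthogonal and all even if $G$ is symplectic. We then call $\lambda$ {\it solvable}.

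\section{Preliminaries}

\subsection{One group for the three types}

Let $W$ be the Coxeter group of type $\tilde C_n$ with generators $S = \{s_0, \dots, s_n\}$ and length function $\ell$. It acts on $\mathbf R^n$: $s_0$ sends $y_1$ to $1-y_1$, $s_n$ sends $y_n$ to $-y_n$, and each other $s_i$ exchanges $y_i$ and $y_{i+1}$. Give $s_0$ and $s_n$ the weights
$$(b_0,b_n) = (1,1),\ (0,1),\ (0,0) \quad \text{for} \quad G = SO_{2n+1},\ Sp_{2n},\ SO_{2n},$$
and give the other generators weight $1$. Let $H$ be the Hecke algebra over $\complex[v^{\pm1}]$, in which a generator of weight $b$ satisfies $(T_s - v^b)(T_s+v^{-b})=0$.

Let $\Omega$ be the group generated by the generators of weight $0$. Then $W = \Omega \ltimes W_a$, where $W_a$ has type $\tilde C_n$, $\tilde B_n$, $\tilde D_n$, respectively, and $S_a$ consists of the $\Omega$-conjugates of the generators of weight $1$. Let $\{c_x\}$ be the Kazhdan-Lusztig basis for $W_a$, with $c_s = T_s+v^{-1}$. For $\omega \in \Omega$ put $c_{\omega x} = T_\omega c_x$ and $a(\omega x) = a(x)$. The left cells of $W$ are the sets $\Omega\Gamma$. We use the same conventions in $W_I$ for $I \subsetneq S$, and define parabolic moves in $W$ as before. Since $\Omega$ permutes $S_a$, the projection $\omega x \mapsto x$ takes parabolic moves to parabolic moves. So if $\Omega\Gamma$ is a class, then so is $\Gamma$.

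Write $w_I$ for the longest element of $W_I$ and $H_I$ for its Hecke algebra. Put $a_I(x) = a(x_I)$ and $c_wc_x = \sum h_{w,x,z}c_z$. Fix a two-sided cell $\cell$ of $W$, and let $\J$ be its based ring over $\complex$, with basis $\{t_x \mid x \in \cell\}$. The letter $d$ denotes a distinguished involution. We need the following facts. They are in \cite[Chapters 9, 14, 15, 18]{lusztig:book}, apart from the last sentence of (C3), which is from \cite{geck:induction}, and (C4), which is from \cite[\S4]{geck:relative}.

\begin{enumerate}
\item[(C1)] The structure constants of $\J$ are nonnegative and its unit is $\sum t_d$. We have $t_xt_y \neq 0$ if and only if $x \sim_L y^{-1}$, and each term $t_z$ of this product has $z \sim_R x$ and $z \sim_L y$. Some $t_d$ occurs in it if and only if $x = y^{-1}$. Inside a two-sided cell, every left cell meets every right cell.
\item[(C2)] The $h_{w,x,z}$ have nonnegative coefficients. There is a homomorphism $\phi: H \to \J[v^{\pm1}]$ with $\phi(c_w)t_x = \sum_{z \in \cell} h_{w,x,z}t_z$.
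\item[(C3)] We have $a_I(x) \leq a(x)$, with equality if and only if $x \sim_R x_I$. If $x \sim_R x'$, then $x_I \sim_R x'_I$ in $W_I$.
\item[(C4)] If $h_{w,x,z} \neq 0$ for some $w \in W_I$, then $a_I(z) \geq a_I(x)$. This happens with equality if and only if $x$ and $z$ are related by an $I$-move, and then $h_{w,x,z} = h_{w,x_I,z_I}$ for all $w \in W_I$.
\end{enumerate}

Let $\Z$ be the set of $z \in \cell$ with $z \approx d$ for some $d$, and let $\J'$ be the span of the $t_z$ with $z \in \Z$. Say that two right cells are {\it linked} if some class meets both.

\begin{lem}\label{ring}
\begin{enumerate}
\item For $x,x' \in \cell$, we have $x' \approx x$ if and only if $t_{x'}$ occurs in $t_zt_x$ for some $z \in \Z$.
\item $\J'$ is a subring of $\J$ and $\Z = \Z^{-1}$.
\item The right cells of $d$ and $d'$ are linked if and only if $t_{d'}\J't_d \neq 0$, and this is an equivalence relation.
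\item If all right cells in $\cell$ are linked and $t_d\J't_d = t_d\J t_d$ for one $d$, then every left cell in $\cell$ is a class.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ and $y'$ be related by an $I$-move, and choose $w \in W_I$ so that $t_{y'}$ occurs in $\phi(c_w)t_y$. By positivity, a term $t_{x'}$ of $t_{y'}t_x$ occurs in $\phi(c_w)t_{x''}$ for some term $t_{x''}$ of $t_yt_x$. Since $x' \sim_R y'$ and $x'' \sim_R y$, we get $a_I(x') = a_I(x'')$ from (C3). So $x'$ and $x''$ are related by an $I$-move.

In the other direction, let $t_{x''}$ be a term of $t_yt_x$ and let $x'$ be related to $x''$ by an $I$-move. Then $t_{x'}$ occurs in $\phi(c_w)t_yt_x$ for some $w \in W_I$, hence in $t_{y'}t_x$ for some term $t_{y'}$ of $\phi(c_w)t_y$. The same comparison shows that $y$ and $y'$ are related by an $I$-move. Now (1) follows by induction on the number of moves, starting from the $y=d$ with $t_dt_x=t_x$.

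By (1), $\J'$ is a subring. If $z \approx d$, then $t_d$ occurs in $t_{z'}t_z$ for some $z' \in \Z$, and $z' = z^{-1}$ by (C1). This proves (2), and (3) follows from (1) and (2).

For (4), take $x \in \cell$ and choose $y,z \in \Z$ with $0 \neq t_yt_xt_z \in t_d\J t_d$. Then $t_x$ occurs in $t_{y^{-1}}(t_yt_xt_z)t_{z^{-1}}$, which lies in $\J'$. Hence $\Z = \cell$.
\end{proof}

The facts (C1)--(C4) and the lemma also hold with a finite $W_J$ in place of $W$. Parts (1)--(3) of the lemma remain true if we allow only the $I$-moves for one fixed $I$.

\subsection{Symbols}

Let $B_j$ be the Weyl group of type $B_j$, with weight $b \in \{0,1\}$ on its special generator. Index the simple modules of its Hecke algebra by bipartitions $(\alpha,\beta)$ of $j$, so that generators of weight $1$ act by $-v^{-1}$ on $((j),\emptyset)$. The {\it symbol} of $(\alpha,\beta)$ is the sequence $\sigma_1 \geq \sigma_2 \geq \cdots$ formed by the numbers $\alpha_i-i+b$ and $\beta_i-i$ for $i \geq 1$. The empty bipartition has symbol
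$$o^1 = (0,-1,-1,-2,-2,\dots) \quad \text{or} \quad o^0 = (-1,-1,-2,-2,\dots).$$
The symbols are the weakly decreasing integer sequences that have no three equal terms and eventually agree with $o^b$. They satisfy $\sigma_i \geq o^b_i$. Put
$$|\sigma| = \sum (\sigma_i - o^b_i), \qquad \kappa(\sigma) = \sum (\sigma_i-o^b_i)(\sigma_i+o^b_i+1-b).$$
Let $1^l$ be the sequence with $l$ ones followed by zeros. The first two facts below are in \cite[Chapters 4, 5]{lusztig:orange}; see also \cite[Chapter 22]{lusztig:book}. The third is due to Mathas \cite{mathas}, with the exponent given by the usual sum of contents.

\begin{enumerate}
\item[(S1)] The two-sided cells of $B_j$ are indexed by the symbols $\sigma$ with $|\sigma| = j$. A simple module belongs to the cell given by its symbol, and $a(\sigma) = \sum (i-1)(\sigma_i-o^b_i)$.
\item[(S2)] Let $w$ be the longest element of the symmetric group $S_l$. The cell $\sigma \times \{w\}$ of $B_j \times S_l$ lies in the cell $\sigma+1^l$ of $B_{j+l}$.
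\item[(S3)] Let $w$ be the longest element of $B_j$. Then $T_w$ is central, and it acts on the cell module of $\sigma$ by $v^{-\kappa(\sigma)}$ times a signed permutation matrix.
\end{enumerate}

Call $\partial_i\sigma = \sigma_i-\sigma_{i+1}$ the $i$-th {\it gap} of a sequence. Adding $1^l$ changes only the $l$-th gap. From the description of symbols,
\begin{equation}\label{subtract}
\sigma-1^l \text{ is a symbol if } \partial_l\sigma \geq 2, \text{ or if } \partial_{l-1}\sigma,\ \partial_l\sigma,\ \partial_{l+1}\sigma \text{ are all positive},
\end{equation}
where $\partial_0\sigma$ counts as positive.

Let $J_k = S \setminus \{s_k\}$, so that $W_{J_k} = B_k \times B_{n-k}$ with weights $b_0$ and $b_n$. A {\it pair} $(\sigma,\tau)$ consists of a symbol for $b_0$ and a symbol for $b_n$ with $|\sigma|+|\tau| = n$. We identify it with a two-sided cell of $W_{J_k}$, where $k = |\sigma|$. The pair {\it occurs} in a class if it contains the $J_k$-component of some element of the class.

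From here through Proposition \ref{if}, assume that $\lambda$ is solvable. Then $\lambda$ is not very even, so $\Omega$ preserves the corresponding two-sided cell of $W_a$. Let $\cell$ be the two-sided cell of $W$ that contains it. Put $o = o^{b_0}+o^{b_n}$ and define a sequence $\nu$ by
$$\nu_i = \tfrac12(\lambda_i-1+b_0+b_n)-i \ \text{ for } i \leq m, \qquad \nu_i = o_i \ \text{ for } i>m.$$
Since $\partial_i\nu = \frac12(\lambda_i-\lambda_{i+1})+1$ for $i<m$, we find that
\begin{equation}\label{gaps}
\partial_1\nu, \dots, \partial_m\nu \text{ are positive, no two consecutive ones equal $1$, and } \partial_m\nu \geq 2.
\end{equation}
Also
\begin{equation}\label{size}
\sum (\nu_i-o_i) = n \quad \text{and} \quad \sum (i-1)(\nu_i-o_i) = a(\cell).
\end{equation}
Indeed, the second sum is $\frac12\sum (i-1)\lambda_i$ minus $\frac{m-1}{4}$, $0$ or $\frac m4$ in the three types, and this is the dimension of the Springer fiber.

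\subsection{Eigenvalues of translations}

Let $W^e = W_0 \ltimes \mathbf Z^n$ be the extended affine Weyl group of $G$. It equals $W$ unless $G=SO_{2n}$, in which case $W = \langle s_n \rangle \ltimes W^e$. Let $H^e \subset H$ and $\J^e \subset \J$ be the corresponding subalgebras. Let $\varpi_l \in W^e$ be translation by $(1^l,0^{n-l})$. Define commuting Bernstein elements $X_i$ by $X_1 \cdots X_l = T_{\varpi_l}^{-1}$. Let $\K$ be the field of Puiseux series in $v^{-1}$, with $\deg v = 1$. Complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$.

We use the classification of \cite{kl:dl} in the form given in \cite[IV, Theorem 4.2]{cells}. Let $E$ be a simple $\J^e$-module. Then $E_\K = \K \otimes E$ is a simple module for $\K \otimes H^e$ through $\phi$, it determines $E$, and it has dimension at most $|W_0|$. It is the standard module attached to $e$, to an element $g = g_0v^h$, and to a representation of a component group. Here $g_0 \in G$ is semisimple and centralizes the triple. The central character of $E_\K$ is the conjugacy class of $g$. The $X_i$ act on standard modules through line bundles on the variety of fixed flags. So each joint eigenvalue of $X_1, \dots, X_n$ lists the eigenvalues of $g$ on the successive quotients of an isotropic flag $0 \subset V_1 \subset \dots \subset V_n$ in the natural representation that is stable under $e$ and $g$. (For regular $e$, the module has $T_s = -v^{-1}$ for $s \in S_a$, and $X_1$ has degree $\lambda_1-1$. This fixes the normalization.)

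Now fix $j \geq 0$ and $l \geq 1$ with $j+l \leq n$. Let $I = S \setminus \{s_j,s_{j+l}\}$, so that $W_I = B_j \times S_l \times B_{n-j-l}$. Let $w$ be the longest element of the factor $S_l$, and put
\begin{equation}\label{theta}
\theta = T_{w_I}^2\, T_{w_{J_j}}^{-1}\, T_{w_{J_{j+l}}}^{-1}.
\end{equation}
Each of the three factors commutes with $H_I$. For $l \leq m$, put
$$D_l = \sum_{i \leq l}(\lambda_i-1) = \sum_{i \leq l} (2\nu_i+2i-b_0-b_n).$$

\begin{lem}\label{eigen}
We have $\theta \in H^e$. Every eigenvalue of $\theta$ on $c_wE_\K$ equals $\det(g|_U)$ for some $g$-stable subspace $U \subset \ker e$ of dimension $l$. If $l \leq m$, there is a constant $C$ with $\deg \phi(\theta^kc_w) \leq kD_l+C$ for all $k \geq 0$.
\end{lem}

\begin{proof}
The product $\varpi = (w_{J_{j+l}}w_I)(w_{J_j}w_I)$ is translation by $(0^j,1^l,0^{n-j-l})$. The lengths of its two factors add up to $l(2n-l+1) = \ell(\varpi)$, so $\theta = T_\varpi^{-1} \in H^e$. Let $y \in S_n$ be the shortest permutation taking $1, \dots, l$ to $j+1, \dots, j+l$. Then $y\varpi_l = \varpi y$, and lengths add on both sides because $\varpi_l$ is dominant and $\ell(\varpi_l) = \ell(\varpi)$. Hence conjugation by $T_y$ takes $X_1 \cdots X_l$ to $\theta$. It also takes $T_{s_i}$ to $T_{s_{j+i}}$ for $0<i<l$. So for the claim about eigenvalues we may assume $j=0$.

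The elements $T_{s_1}, \dots, T_{s_{l-1}}$ and $X_1^{\pm1}, \dots, X_l^{\pm1}$ generate an affine Hecke algebra of $GL_l$, in which $\theta$ is central. An eigenvector of $\theta$ in $c_wE_\K$ is spherical for this algebra, meaning that each $T_{s_i}$ acts on it by $v$. Take a simple quotient of the module it generates. By Kato's criterion \cite{kato}, a simple spherical module has as a weight every ordering $(\xi_1, \dots, \xi_l)$ of its central character such that $\xi_i \neq v^2\xi_k$ for $i<k$. Ordering by increasing degree gives such a weight.

Extend this weight to a joint eigenvalue of $X_1, \dots, X_n$ on $E_\K$, and take the corresponding flag. For $k \leq l$, choose a $\xi_k$-eigenvector $u_k$ of $g$ in $V_k \setminus V_{k-1}$. Then $eu_k \in V_{k-1}$ and $g(eu_k) = v^2\xi_k\,eu_k$, which forces $eu_k=0$. So $U = V_l$ lies in $\ker e$, and the eigenvalue of $\theta$ is $\xi_1 \cdots \xi_l = \det(g|_U)$.

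The eigenvalues of $g$ on $\ker e$ have degrees $\lambda_i-1$. Hence those of $\theta$ on $c_wE_\K$ have degree at most $D_l$. Let $C$ bound the degrees of $\phi(\theta^kc_w)$ for $0 \leq k<|W_0|$. By the Cayley-Hamilton theorem and induction on $k$, the matrix of $\theta^kc_w$ in a basis of $E$ has degree at most $kD_l+C$. Thus the coefficients of higher degree in $\phi(\theta^kc_w)$ lie in the Jacobson radical of $\J^e$. This radical is nilpotent, because $\J^e$ is finite over a finitely generated central subalgebra \cite[III]{cells}. It is therefore zero: if $*$ is the conjugate-linear map with $t_x^* = t_{x^{-1}}$, then (C1) gives $r^*r \neq 0$ for all $r \neq 0$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

Let $\sigma$ and $\tau$ be symbols with $|\sigma|+|\tau| = n-l$. We say that the pairs
\begin{equation}\label{transfer}
(\sigma+1^l,\ \tau) \quad \text{and} \quad (\sigma,\ \tau+1^l)
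\end{equation}
differ by a {\it transfer}. Put $j = |\sigma|$ and take $I$, $w$ and $\theta$ as in \eqref{theta}. By (S2), both pairs contain the two-sided cell $\fcell = \sigma \times \{w\} \times \tau$ of $W_I$. In particular they have $a$-value $a(\fcell)$.

\begin{lem}\label{bound}
Let $X \subset \cell$ be a class in which one of the pairs \eqref{transfer} occurs and no pair of larger $a$-value occurs. If $l \leq m$, then
$$\sum_{i \leq l} (\sigma_i+\tau_i+1) \leq \sum_{i \leq l} \nu_i.$$
\end{lem}

\begin{proof}
Let $H$ act on $M = \K \otimes \J$ through $\phi$. Let $M_1$ be the span of the $t_x$ with $a_I(x)>a(\fcell)$, and let $M_2$ be spanned by $M_1$ and the $t_x$ with $x_I \in \fcell$. By (C4), the function $a_I$ filters $M$ by $H_I$-submodules whose successive quotients are sums of cell modules of $W_I$. A simple $H_I$-module belongs to only one two-sided cell, so $M_1$ and $M_2$ are sums of isotypic components. Hence every element of $H$ that commutes with $H_I$ acts on $M_2/M_1$.

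Let $Y = \{x \in X \mid x_I \in \fcell\}$. This set is not empty. Indeed, the pair that occurs contains $\fcell$, so by (C1) one move puts the relevant component into a right cell that meets $\fcell$. The $I$-component then lies in $\fcell$ by (C3).

Let $J$ be $J_j$ or $J_{j+l}$. For $x \in Y$ we have $a(\fcell) = a_I(x) \leq a_J(x) \leq a(\fcell)$. So $x_J \sim_R x_I$, and $x_J$ lies in the corresponding pair in \eqref{transfer}. Suppose that $t_x$ occurs in $T_{w_J}^{\pm1}t_z$, where $x \in Y$ and $z_I \in \fcell$. Then $a_J(z) \geq a(\fcell) = a_J(x)$. By (C4), $z$ and $x$ are related by a $J$-move, so $z \in Y$.

It follows that $T_{w_J}^{\pm1}$ acts on the quotient of $M_2/M_1$ by the span of the $t_z$ with $z \notin Y$. By (C4), the nonzero entries of its matrix there are entries of its matrix on the cell module of the pair. By (S3), $\theta$ acts on the quotient by $v^D$ times an invertible complex matrix, where
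\begin{align*}
D &= \kappa(\sigma+1^l)-\kappa(\sigma)+\kappa(\tau+1^l)-\kappa(\tau)+l(l-1)\\
&= \sum_{i \leq l} \bigl(2(\sigma_i+\tau_i+1)+2i-b_0-b_n\bigr).
\end{align*}
The term $l(l-1)$ comes from $T_w^2$. For $x \in Y$, the element $\phi(c_w)t_x$ is a nonzero multiple of $t_x$. So the degree of $\phi(\theta^kc_w)$ grows at least like $kD$, and Lemma \ref{eigen} gives $D \leq D_l$.
\end{proof}

\begin{prop}\label{normal}
Let $X \subset \cell$ be a class, and let $(\sigma,\tau)$ have the largest $a$-value among the pairs that occur in $X$. Then $\sigma+\tau = \nu$, and this $a$-value is $a(\cell)$.
\end{prop}

\begin{proof}
Put $f_l = \sum_{i \leq l}(\sigma_i+\tau_i-\nu_i)$. By \eqref{size}, (S1) and (C3), we have $f_l=0$ for large $l$ and
$$\sum_l f_l = a(\cell)-a(\sigma)-a(\tau) \geq 0.$$
So it suffices to show that $f_l \leq 0$ for all $l$. For $l \geq m$ this holds because $f_l = -\sum_{i>l}(\sigma_i+\tau_i-o_i)$.

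Suppose that the maximum of $f$ is positive, and let $[p,q]$ be a maximal interval on which it is attained. Then $1 \leq p \leq q<m$. By Lemma \ref{bound}, neither $\sigma-1^l$ nor $\tau-1^l$ is a symbol for $l \in [p,q]$. Hence $\partial_l\sigma \leq 1$ and $\partial_l\tau \leq 1$ on this interval. On the other hand,
$$\partial_l\sigma+\partial_l\tau = \partial_l\nu+(f_l-f_{l-1})+(f_l-f_{l+1}).$$
At $l=p$ the first two terms on the right are positive and the third is nonnegative. So $\partial_p\sigma = \partial_p\tau = \partial_p\nu = 1$ and $p<q$. By \eqref{gaps}, $\partial_{p+1}\nu \geq 2$. The formula at $l=p+1$ then gives $\partial_{p+1}\sigma = \partial_{p+1}\tau = 1$ and $p+1<q$. At $l = p+2$ it shows that one of $\sigma$ and $\tau$ has a positive gap there. By \eqref{subtract}, we can subtract $1^{p+1}$ from that symbol, a contradiction.
\end{proof}

\begin{prop}\label{linked}
All right cells in $\cell$ are linked. Moreover, for each $l<m$, and also for $l=m$ if $G=Sp_{2n}$, there is a transfer \eqref{transfer} whose pairs lie in $\cell$ and have sum $\nu$.
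\end{prop}

\begin{proof}
By Proposition \ref{normal} and (C3), every right cell is linked to one that meets a pair with sum $\nu$. Right cells that meet the same pair are linked, by (C1) for the finite group, and pairs that differ by a transfer intersect. So we must connect all pairs with sum $\nu$ by transfers.

Single out one of the two factors. If $G = Sp_{2n}$, take the one whose empty symbol has $(m+1)$-st gap equal to $1$. The argument is symmetric, so say it is the factor of $\tau$. We transform any pair with sum $\nu$ into one with
$$\partial_1\tau = \dots = \partial_m\tau = 1.$$
There is at most one such pair, since $\sigma_i$ and $\tau_i$ must take their minimal values for $i>m$.

First consider the $l \leq m$ with $\partial_l\nu \geq 2$. If $\partial_l\tau \geq 2$, transfer $1^l$ from $\tau$ to $\sigma$, repeatedly if necessary. If $\partial_l\tau=0$, then $\partial_l\sigma \geq 2$ and we transfer once the other way. We arrive at $\partial_l\tau=1$ and $\partial_l\sigma \geq 1$ for all these $l$. Now suppose that $l \leq m$, $\partial_l\nu=1$ and $\partial_l\tau=0$. By \eqref{gaps}, the gaps of $\sigma$ at $l-1$, $l$ and $l+1$ are positive, so we can transfer $1^l$ to $\tau$.

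The last claim follows by applying \eqref{subtract} to the final $\tau$.
\end{proof}

\begin{exam}
In $\tilde C_4$, take $\lambda = (5,3,1)$. Then $\nu = (2,0,-2,-4,-4,\dots)$ and $a(\cell)=2$. The final pair has $\sigma = \tau = (1,0,-1,-2,-2,\dots)$. It is the cell of $s_0s_4$ in $B_2 \times B_2$. A transfer with $l=2$ takes it to the cell $(2,1,-1,-2,-2,\dots)$ of $B_4$. Both cells contain $s_1s_4$.
\end{exam}

\begin{prop}\label{if}
If $\lambda$ is solvable, then every left cell in $\cell$ is a class.
\end{prop}

\begin{proof}
The elements of $\cell \cap W_a$ with no right descent in $W_0$ form one left cell \cite{lusztig-xi}. Let $d$ be its distinguished involution. Put $R = t_d\J^et_d$ and $R' = R \cap \J'$. If $G = SO_{2n}$, then $s_n$ commutes with $d$ and $s_nd \in \Z$. So in all cases it suffices, by Lemma \ref{ring}(4), to prove that $R'=R$.

By \cite{bo}, $R$ is isomorphic as a based ring to the representation ring of a reductive group $F$. By Lemma \ref{ring}(2), $R'$ is that of $F/N$ for some closed normal subgroup $N$. Suppose $N \neq 1$, and choose $u \neq 1$ of finite order in $N$. Let $E$ and $E'$ be the simple $\J^e$-modules for which $t_dE$ and $t_dE'$ are lines on which $R$ acts by the trace at $1$ and at $u$, respectively. Then $R'$ acts in the same way on the two lines. Let $g = g_0v^h$ and $g' = g_0'v^h$ be the parameters of $E$ and $E'$.

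We claim that $g$ and $g'$ have the same eigenvalues in the natural representation. Take $l$ and a transfer as in Proposition \ref{linked}, and keep the notation of Lemma \ref{bound}. Let $\epsilon$ be the sum of the $t_{d'}$ with $d'_I \in \fcell$. Here $a(\fcell) = a(\cell)$, so $M_1=0$, $M_2 = \epsilon M$ and $D=D_l$. The proof of that lemma, applied to each class, shows that
$$\phi(\theta)\epsilon = v^{D_l}\gamma \quad \text{with} \quad \gamma \in \epsilon(\J' \cap \J^e)\epsilon.$$
Since all right cells are linked, there is $z \in \Z$ with $t_z = \epsilon t_zt_d$. Replacing $z$ by $zs_n$ if necessary, we may assume $z \in W^e$. For any polynomial $P$, the element $t_{z^{-1}}P(\gamma)t_z$ lies in $R'$, so it acts by the same scalar on $t_dE$ and $t_dE'$. For $P=1$ this scalar is positive. Hence no $P(\gamma)$ is the identity on $\epsilon E$ and zero on $\epsilon E'$. That is, $\gamma$ has a common eigenvalue on these two spaces.

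Now $\epsilon E \subset c_wE_\K$, and likewise for $E'$. So Lemma \ref{eigen} gives subspaces $U,U' \subset \ker e$ of dimension $l$ such that $\det(g|_U) = \det(g'|_{U'})$ and this determinant has degree $D_l$.

Write $\ker e = \bigoplus U_r$, where $r$ runs over the distinct parts of $\lambda$ and $h$ acts on $U_r$ by $r-1$. Each $U_r$ has dimension $1$ or $2$, and $g_0$ and $g'_0$ act on it by orthogonal transformations. The degree $D_l$ is the largest possible. Hence $U$ and $U'$ contain $\bigoplus_{r>\lambda_l}U_r$ and lie in $\bigoplus_{r \geq \lambda_l}U_r$. Taking the $l$ with $\lambda_l>\lambda_{l+1}$, we see that $g_0$ and $g_0'$ have the same determinant on each $U_r$. (In the orthogonal case $l=m$ is not available, but the parts are odd and so the product of these determinants is $1$.) Taking the $l$ with $\lambda_l = \lambda_{l+1}$, we see that they share an eigenvalue on each $U_r$ of dimension $2$. The claim follows.

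Thus $E_\K$ and $E'_\K$ have the same central character, possibly after twisting $E$ by $s_n$ when $G = SO_{2n}$. For a simple reflection $s$ of $W_0$ we have $t_d\phi(c_s)=0$, since $s$ is not a left descent of $d$. So both modules contain the character $T_s \mapsto -v^{-1}$ of the Hecke algebra of $W_0$. Let $\eta$ be the idempotent of this character. By the Satake isomorphism, $\eta(\K \otimes H^e)\eta$ is the product of $\eta$ with the center. Hence a simple module containing this character is determined by its central character.

We conclude that $E'$ is isomorphic to $E$ or to its twist. So there is an involution $V \mapsto \bar V$ on the irreducible representations of $F$, possibly trivial, with $\operatorname{tr}(u,V) = \dim \bar V$. As $u$ has finite order, $\dim \bar V \leq \dim V$ for all $V$. Equality follows, and therefore $u=1$, a contradiction.
\end{proof}

The converse holds in every type.

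\begin{prop}\label{onlyif}
If the connected centralizer of $e$ is not solvable, then no left cell of $W_a$ attached to $e$ is a class.
\end{prop}

\begin{proof}
We work in $W_a$. Let $F$ be the reductive centralizer of $e$ in the adjoint group, and let $\mathfrak s \neq 0$ be the semisimple part of its Lie algebra. By \cite[Theorem 4]{bo}, the based ring of the cell is the convolution ring of $F$-equivariant vector bundles on $\mathcal Y \times \mathcal Y$, where $\mathcal Y$ is a finite $F$-set with centrally extended stabilizers. Each $t_d\J t_d$ is the representation ring of a stabilizer. Central extensions of $\mathfrak s$ split uniquely, so $\mathfrak s$ acts on all fibers, compatibly with convolution.

Let $z$ be related to $d$ by one $I$-move. By Lemma \ref{ring} for $I$-moves alone, the terms of all powers of $t_{z^{-1}}t_z$ are indexed by elements of the finite set $W_Id$. If $V$ is a fiber of the bundle $t_z$, it follows that only finitely many simple $\mathfrak s$-modules occur in the tensor powers of $V^* \otimes V$. So $\mathfrak s$ acts trivially on $V$.

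By Lemma \ref{ring}(1) for single moves, every $t_x$ with $x \in \Z$ occurs in a product of such elements $t_z$. Hence $\mathfrak s$ acts trivially on its fibers. But every stabilizer has a representation on which $\mathfrak s$ acts nontrivially. So every left cell has an element outside $\Z$.
\end{proof}

Propositions \ref{if} and \ref{onlyif} together prove Theorem \ref{thmA}.

\section{Two applications}\label{applications}

\subsection{Connectedness of cells}

Proposition \ref{finite} below shows that the left cells of each $W_I$ are connected under left multiplication by elements of $I$. So a parabolic move in $W$ is a sequence of steps $x \mapsto sx$, with $s \in S$, inside one left cell. Under the projection $\omega x \mapsto x$, each step becomes either trivial or multiplication by an element of $S_a$. Proposition \ref{if} therefore gives the following.

\begin{cor}\label{connected}
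In types $\tilde B_n$, $\tilde C_n$ and $\tilde D_n$, every left cell attached to a solvable partition is left-connected. In particular, every finite left cell is left-connected.
\end{cor}

The corresponding right cells are then right-connected, and each of them meets each left cell in the same two-sided cell. So these two-sided cells are connected under left and right multiplication by simple reflections.

\begin{rmk}
For the remaining partitions, Proposition \ref{onlyif} shows that a proof of Lusztig's conjecture has to use steps $x \mapsto sx$ that are not products of parabolic moves.
\end{rmk}

\subsection{Generators for the based ring}

The based ring of a cell of $W_a$ is known up to isomorphism \cite{bo}, \cite{xie}, but the isomorphism is not given in terms of the elements of $W_a$. The elements related to a distinguished involution by one parabolic move form a finite set, which is described directly in the group. Theorem \ref{thmA} and Lemma \ref{ring}(1) tell us when this set generates.

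\begin{cor}
In types $\tilde B_n$, $\tilde C_n$ and $\tilde D_n$, the partition of a two-sided cell is solvable if and only if every basis element of its based ring occurs in a product of elements $t_z$, where each $z$ is related to a distinguished involution by one parabolic move.
\end{cor}

\section{Combinatorics}\label{combinatorics}

It remains to prove the statement about finite groups used for Corollary \ref{connected}. For $b=1$ it follows from Garfinkle's work \cite{garfinkle}. For $b=0$ it is what her program for type $D$ predicts (see \cite{garfinkle:d4}, and the work of McGovern and Pietraho \cite{mp}). We give one proof for both cases, and claim no novelty for the statement.

\begin{prop}\label{finite}
For $b \in \{0,1\}$, every left cell of $B_j$ is connected under left multiplication by the Coxeter generators.
\end{prop}

Let $r_1, \dots, r_{j-1}$ be the generators other than the special one, numbered so that $B_i$ and $r_i$ generate $B_{i+1}$. Call a value $p$ {\it removable} from a symbol if lowering one entry from $p$ to $p-1$ gives a symbol. This means that $p$ occurs and that $p-1$ occurs at most once.

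Let $x \in B_j$. By the branching rule, the symbol of the $B_{i-1}$-component of $x$ is obtained from that of its $B_i$-component by lowering one value, which we call $p_i$. The $p_i$ and the left descents of $x$ depend only on the right cell of $x$. By the branching rule and (C1), every sequence of lowerings arises from some $x$.

\begin{lem}\label{descent}
If $p_{i+1} \neq p_i$, then $r_i$ is a left descent of $x$ if and only if $p_{i+1}<p_i$. If a value $p$ can be lowered twice in a symbol of size $i+1$, then among the elements of that cell with $p_{i+1}=p_i=p$, some have $r_i$ as a left descent and some do not.
\end{lem}

\begin{proof}
We may assume $j=i+1$. Let $V$ be the subquotient of the two-sided cell module spanned by the elements whose $B_{i-1}$-component has a given symbol. Let $T = T_{r_i}$, and let $Q = T_w^2$ for the longest element $w$ of $B_i$. Both act on $V$, as in Lemma \ref{bound}. By the seminormal form \cite{hoefsmit}, $V$ is a direct sum of pieces, each given by two boxes of a bipartition. Two adjacent boxes give a line, on which $T=-v^{-1}$ if they lie in a row and $T=v$ if they lie in a column. Two nonadjacent boxes give a plane, on which $T$ has both eigenvalues.

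The $v$-eigenspace of $T$ is spanned by the basis elements with descent $r_i$. If the two lowered values are equal, the boxes are not adjacent, and the second claim follows.

Suppose the values are $p>q$. Lowering $p$ gives a larger $a$-value than lowering $q$, and a different value of $\kappa$. So by (C4) and (S3), the basis elements with $p_{i+1}=p$ span an eigenspace of $Q$. This eigenspace contains the row pieces and meets the column pieces trivially. It meets each plane in a seminormal line, which is not stable under $T$. Hence it is complementary to the $v$-eigenspace of $T$. Both subspaces are spanned by basis elements, so the first claim follows.
\end{proof}

We use one more fact \cite{lusztig:positivity}. The based ring of a two-sided cell of a finite Weyl group has a simple module with a basis $\{e_d\}$, indexed by the distinguished involutions, such that each $t_x \in t_{d'}\J t_d$ sends $e_d$ to a positive multiple of $e_{d'}$. We call it the {\it special} module. For $b=0$ it is obtained from type $D$ by extension or induction. In the next lemma, linking refers to moves from proper parabolic subgroups of $B_j$.

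\begin{lem}\label{finitelinked}
Let $\sigma$ be a symbol of size $j \geq 3$, other than $(1,0,-1,-2,-3,-3,\dots)$ with $b=0$. Then all right cells in $\sigma$ are linked.
\end{lem}

\begin{proof}
First, right cells with the same $p_j$ are linked. To see this, let $E$ be the special module, and sort the distinguished involutions into blocks according to linking by $B_{j-1}$-moves. Take a block, and let $\sigma'$ be the symbol of its $B_{j-1}$-components. By (C4), the block spans a subquotient of the restriction of $E_\K$ to $B_{j-1}$, with all constituents in $\sigma'$. For $u \in \sigma'$, the trace of $c_u$ on this subquotient has nonnegative coefficients. Its coefficient of $v^{a(\sigma')}$ is the trace of $t_u$ on the corresponding module for the based ring of $\sigma'$. By orthogonality of characters, that module contains the special module of $\sigma'$. The restriction of $E_\K$ is multiplicity free, so there is only one block for each $\sigma'$.

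We may therefore speak of linked removable values. Suppose that exactly one of $r_{j-2}$ and $r_{j-1}$ is a left descent of $x$. A star operation then gives an element for which only the other one is. It fixes the $B_{j-3}$-component, so it permutes the triple $(p_{j-2},p_{j-1},p_j)$.

Let $p$ and $q$ be removable, with $p \geq q+2$. Lower both, and let $z$ be the smallest entry greater than $q$ in the result. Then $q<z<p$ and $z$ is removable from the result. By Lemma \ref{descent}, a star operation takes $(z,p,q)$ to a triple with $q$ in the middle, so $q$ is linked to $p$ or to $z$. Starting from $(z,q,p)$, we see that $p$ is linked to $q$ or to $z$. In every case $p$ and $q$ are linked.

Now let $q$ and $p=q+1$ be removable. If $q-1$ does not occur in $\sigma$, take the triple $(q,q,p)$ with $r_{j-2}$ a descent. After a star operation $r_{j-1}$ is a descent, so the triple ends in $q$. If $p$ occurs twice in $\sigma$, take $(p,p,q)$ with $r_{j-2}$ not a descent. After a star operation the triple ends in $p$. In both cases $p$ and $q$ are linked.

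These rules link all removable values, unless those values are two or three consecutive integers $q, \dots, p$ and both $q-1$ and $p$ occur exactly once. In that case no entry exceeds $p$ and every value below $q-1$ occurs twice, since otherwise there would be another removable value. So $\sigma$ consists of three or four consecutive single entries followed by doubled ones. The first possibility has size $2$, and the second is the excluded symbol.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
The cases $j \leq 2$ are immediate. Left cells of symmetric groups are connected by Knuth moves. So by induction on $j$, a left cell is connected whenever it is a class for the proper parabolic subgroups.

Let $\sigma$ be as in Lemma \ref{finitelinked}, with special module $E$. The algebra $\J'$ is semisimple, being stable under $*$, and $E$ is simple over $\J'$ by that lemma. Put $R = t_d\J t_d$ and $R' = t_d\J't_d$, and let $\delta$ be the character of $R$ on $e_d$. Suppose $R' \neq R$. The idempotents of $\delta$ in $R$ and in $R'$ are multiples of $\sum \delta(t_{z^{-1}})t_z$, summed over the respective bases, so they are different. Hence some simple $\J$-module $E' \not\cong E$ has a nonzero vector on which $R'$ acts by $\delta$. Then $E'$ contains $E$ as a $\J'$-module.

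Left cell modules of classical type are multiplicity free, so $\dim E' \leq \dim E$. Thus $E$ and $E'$ are isomorphic over $\J'$. By (C3) and (C4), $t_{d'}\phi(c_u)t_{d'} \in \J'[v^{\pm1}]$ for all $u \in B_{j-1}$ and all $d'$. So $E_\K$ and $E'_\K$ have the same restriction to $B_{j-1}$. But for $j \geq 3$ a bipartition is determined by its restriction, a contradiction. Hence $R'=R$, and Lemma \ref{ring}(4) applies.

The excluded symbol gives the two-sided cell of $D_4$ with $a$-value $3$, which has eight left cells. Four of them contain an element $w_I$, where $I$ has type $A_2$ or $3A_1$. Each element of such a cell is a reduced product $yw_I$, and deleting letters from the left of $y$ stays in the cell. So these four are connected. Multiplying them on the right by the longest element gives four more connected left cells in the same two-sided cell, with different right descent sets. This accounts for all eight.
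\end{proof}

\end{document}
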